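# Representation zeta functions of unipotent groups over rings of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stasinski and Voll computed the representation zeta functions of the groups of types $F$, $G$, $H$ over rings of integers $\mathcal O$. We extend their product formulae to $\mathcal O[x]/(x^k)$ for every $k$ and to regular arithmetic surfaces. The Heisenberg case proves a conjecture of Duong Hoang Dung. Over finitely generated regular domains of dimension $n\ge3$ we determine the abscissa of convergence for every graphical group. It is the largest eigenvalue of the signless $n$-Laplacian of the graph, and it can be irrational. Finally, we show that the unipotent group schemes which Stasinski and Voll attach to Lie lattices have polynomial representation growth over every finitely generated $\mathcal O$-algebra.

## 1. Introduction

Rings are commutative and Noetherian, $\mathcal O$ is the ring of integers of a number field, and $0\in\mathbb N$. For a group $G$, let $\tilde r_D(G)$ be the number of $D$-dimensional irreducible complex representations of $G$, up to isomorphism and twisting by one-dimensional representations. Put $\zeta_G(s)=\sum_D\tilde r_D(G)D^{-s}$, and let $\alpha(G)$ be its abscissa of convergence.

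Stasinski and Voll [SV, §§2.1, 2.4] attach a group scheme $\mathbf G_\Lambda$ to each nilpotent $\mathcal O$-Lie lattice $\Lambda$ of class $c$ such that $c=2$ or $[\Lambda,\Lambda]\subseteq c!\Lambda$. We use the following examples of class 2.

Let $\Gamma$ be a finite graph with vertices $1,2,\dots$ and nonempty edge set $E$. Let $V$ and $W$ be free $R$-modules with bases $(v_i)$ and $(w_e)_{e\in E}$. We define a bilinear product $V\times V\to W$ in one of two ways; unlisted products of basis vectors are zero.

* **Alternating case** (no loops): $v_iv_j=-v_jv_i=w_{ij}$ for edges $ij$ with $i<j$. The Lie algebra $V\oplus W$ gives the graphical group $\mathbf F_\Gamma(R)$ of [RV].
* **Symmetric case** (loops allowed): $v_iv_j=v_jv_i=w_{ij}$ for edges $ij$. The Lie algebra $V\oplus V\oplus W$ with $[(f_1,f_2),(f_1',f_2')]=f_1f_2'-f_2f_1'$ gives a group $\mathbf H_\Gamma(R)$.

Write $F_m=\mathbf F_{K_m}$ and $G_{m,m'}=\mathbf F_{K_{m,m'}}$. Write $H_m=\mathbf H_\Gamma$ when $\Gamma$ is $K_m$ with all loops added. The families $F_{n,\delta},G_n,H_n$ of [SV] are $F_{2n+\delta},G_{n,n},H_n$, and $H_1$ is the Heisenberg group.

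Let $\zeta_R(s)=\prod_{\mathfrak m}(1-|R/\mathfrak m|^{-s})^{-1}$, the product being over the maximal ideals of finite index. Define $h$ and $\Xi_{\mathbf G,R}$ as follows.

| $\mathbf G$ | $h$ | $\Xi_{\mathbf G,R}(s)$ |
|---|---|---|
| $F_m$ | $2m-2$ | $\prod_{i=0}^{m-2}\zeta_R(s-m+1-i)/\zeta_R(s-2i)$ |
| $G_{m,m'}$ | $m+m'$ | $\prod_{i=0}^{m-1}\zeta_R(s-m'-i)/\zeta_R(s-i)$ |
| $H_m$ | $m+1$ | $\Xi_{F_m,R}(2s-2)\,\zeta_R(s-m)/\zeta_R(s)$ |

### Previous results

Theorem B of [SV] states, after cancellation of common factors, that $\zeta_{\mathbf G(\mathcal O)}=\Xi_{\mathbf G,\mathcal O}$ for their three families. In particular $\alpha(\mathbf G(\mathcal O))=h$. Further families over $\mathcal O$ were computed in [SV2] and [CSV]. Dung and Voll [DV] proved that $\alpha(G)$ is rational for finitely generated nilpotent groups $G$.

Much less is known over other rings. The zeta function of $H_1(\mathcal O[x]/(x^k))$ was computed by Snocken [Sn] for $k=2$ and by Dung [D] for $k=3$. Dung conjectured a formula for all $k$ [D, Conjecture 4.1]. In [D, §4.2] he asked whether $\mathbf G_\Lambda(\mathcal O[[x]])$ has polynomial representation growth, and whether its zeta function is the limit of those of the truncations. He also conjectured there that $\alpha(\mathbf G_\Lambda(R))$ is independent of the finite torsion-free $\mathcal O$-algebra $R$. To my knowledge these problems have remained open.

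### New results

**Theorem 1.** *Let $\mathbf G$ be $F_m$, $G_{m,m'}$ or $H_m$.*

*(a) For every $k\ge1$,*
$$\zeta_{\mathbf G(\mathcal O[x]/(x^k))}(s)=\prod_{j=1}^k\Xi_{\mathbf G,\mathcal O}\big(js-(j-1)h\big).$$

*(b) If $R=\mathcal O[[x]]$, or if $R$ is a finitely generated regular domain of Krull dimension 2, then*
$$\zeta_{\mathbf G(R)}(s)=\prod_{j=1}^\infty\Xi_{\mathbf G,R}\big(js-(j-1)h\big).$$

The case $k=1$ of (a) is Theorem B of [SV] with its rectangular variant, and no novelty is claimed for it. For $\mathbf G=H_1$, part (a) gives $\prod_{j\le k}\zeta_{\mathcal O}(js-2j+1)/\zeta_{\mathcal O}(js-2j+2)$, which is Dung's conjectured formula.

For $n\ge2$ put
$$\lambda_n(\Gamma)=\max_{a\ge0,\ a\neq0}\ \frac{\sum_{ij\in E}(a_i+a_j)^n}{\sum_i a_i^n}.$$
This is the largest eigenvalue of the signless $n$-Laplacian. For a graph without loops, $\lambda_2$ is the largest eigenvalue of the sum of the degree and adjacency matrices.

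**Theorem 2.** *Let $\mathbf G=\mathbf F_\Gamma$ and $\kappa=\lambda_n(\Gamma)$, or let $\mathbf G=\mathbf H_\Gamma$ and $\kappa=\lambda_n(\Gamma)/2$. Then $\alpha(\mathbf G(R))=\kappa$ in each of the following cases:*

1. *$R$ is a regular local ring of dimension $n\ge2$ with finite residue field;*
2. *$R=\mathcal O[[x_1,\dots,x_{n-1}]]$ with $n\ge2$;*
3. *$R$ is a finitely generated regular domain of Krull dimension $n\ge3$.*

*Moreover, for $n\ge2$, the abscissa over $\mathcal O[x_1,\dots,x_{n-1}]/(x_1,\dots,x_{n-1})^k$ is nondecreasing in $k$ and tends to $\kappa$.*

The condition $n\ge3$ in case 3 is necessary: Theorem 1 gives $\alpha(H_1(\mathbb Z[x]))=3$, whereas $\kappa=2$.

**Corollary.**

*(a) For $R$ as in cases 1–3,*
$$\alpha(F_m(R))=2^{n-1}(m-1),\qquad \alpha(H_m(R))=2^{n-2}(m+1),$$
$$\alpha(G_{m,m'}(R))=\big(m^{1/(n-1)}+m'^{\,1/(n-1)}\big)^{n-1}.$$

*(b) Abscissae can be irrational. With $P_4$ the path on four vertices,*
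$$\alpha(G_{1,2}(\mathbb Z[x,y]))=3+2\sqrt2,\qquad\alpha(\mathbf F_{P_4}(\mathbb Z[[x]]))=2+\sqrt2.$$

*(c) The numbers $\alpha(\mathbf F_{P_4}(\mathbb Z[x]/(x^k)))$ take infinitely many values. So Dung's independence conjecture is false.*

*(d) For every graph without loops, $\alpha(\mathbf F_\Gamma(\mathcal O))\le\lambda_2(\Gamma)$. Equality holds for complete and complete bipartite graphs.*

**Theorem 3.** *For every $\mathbf G_\Lambda$, of any nilpotency class, there is a constant $C_\Lambda$ with the following property. If $R$ is a quotient of $\mathcal O[x_1,\dots,x_{n-1}]$ or of $\mathcal O[[x_1,\dots,x_{n-1}]]$, then all $\tilde r_D(\mathbf G_\Lambda(R))$ are finite and*
$$\alpha(\mathbf G_\Lambda(R))\le C_\Lambda2^n.$$
*Every twist class contains a representation that factors through $\mathbf G_\Lambda(R/J)$ for some ideal $J$ of finite index.*

Since $x$ is nilpotent in every finite quotient of $\mathcal O[[x]]$, this answers both of Dung's questions affirmatively. By the Corollary, the order of magnitude $2^n$ is sharp.

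## 2. Characters and forms

For a finitely generated $R$-module $M$, let $X(M)$ be the group of characters $M\to\mathbb C^\times$ that kill $IM$ for some ideal $I$ of finite index. Except in §7 we write character values additively. The group $X(M)$ is an $R$-module via $(a\psi)(w)=\psi(aw)$. The functor $X$ is exact, by the Artin–Rees lemma.

We use the following standard fact.

**(T)** *Finite-dimensional irreducible representations $\rho,\rho'$ of a group $G$ with $\operatorname{Hom}_{G'}(\rho,\rho')\ne0$ are twist-equivalent.*

Indeed, the abelian group $G/G'$ has a common eigenvector in this space.

**Lemma 2.1** (cf. [SV, §2.4]). *Let $\Lambda$ have class 2, and put $L=\Lambda\otimes R$ and $W=[L,L]$. The twist classes of $G=\mathbf G_\Lambda(R)$ correspond bijectively to the elements $\psi\in X(W)$. The class of $\psi$ has dimension $|L:\operatorname{Rad}\psi|^{1/2}$, where $\operatorname{Rad}\psi=\{u:\psi([u,L])=0\}$.*

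*Proof.* Group commutators are Lie brackets, so $G'=W$. An irreducible $\rho$ of dimension $D$ acts on $W$ by a character $\psi$. Twisting does not change $\psi$, and $\psi$ determines the twist class by (T).

Each $\rho(u)$ is an eigenvector for conjugation by $\rho(G)$, with eigencharacter $\psi([\cdot,u])$. These operators span the matrix algebra. Two of them with the same eigencharacter are proportional, by Schur's lemma. Hence $|L:\operatorname{Rad}\psi|=D^2$. The radical is a submodule, so it contains $IL$ for an ideal $I$ of finite index. Thus $\psi\in X(W)$.

Conversely, by Artin–Rees, each $\psi\in X(W)$ comes from a character of a central subgroup of some finite group $\mathbf G_\Lambda(R/J)$. It therefore occurs in an irreducible representation of that group. ∎

Primary decomposition now gives the Euler product
$$\zeta_{\mathbf G_\Lambda(R)}=\prod_{\mathfrak m}\zeta_{\mathbf G_\Lambda(R_{\mathfrak m})}\tag{1}$$
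in class 2, over the maximal ideals of finite index.

Let $(R,\mathfrak m)$ be local with residue field of order $q$, and let $V,W$ come from $\Gamma$. A character $\psi\in X(W)$ defines a symmetric or alternating form $\psi(ff')$ on $V$. For submodules $A,B\subseteq V$, put
$$\ell(A,B)=\log_q|A:A\cap B^\perp|=\ell(B,A),\qquad \ell(\psi)=\ell(V,V).$$
The twist class of $\psi$ has dimension $q^{d(\psi)}$, where
$$d(\psi)=\ell(\psi)/2\ \text{ for }\mathbf F_\Gamma,\qquad d(\psi)=\ell(\psi)\ \text{ for }\mathbf H_\Gamma.$$
Note that $\psi$ kills $\mathfrak m^{\ell(\psi)}W$.

**Lemma 2.2.** *For every submodule $A\subseteq V$,*
$$\ell(V,V)+\ell(A,A)=2\ell(A,V)+\ell(A^\perp,A^\perp).$$

*Proof.* After factoring out $V^\perp$, we may assume that $V$ is finite and the form is nondegenerate. Then $A^{\perp\perp}=A$. Let $a,b,c$ be the lengths of $A$, $A^\perp$ and $A\cap A^\perp$. The identity reads $(a+b)+(a-c)=2a+(b-c)$. ∎

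## 3. Proof of Theorem 1

Let $\mathbf G$ be one of the three families and put $T=q^{-s}$. In type $G$ we write $V=V^+\oplus V^-$, with ranks $m$ and $m'$. Radicals then split accordingly, and their two parts have equal colength.

We first treat discrete valuation rings, since we need them in every characteristic. Put $P_b(T)=(1-T)/(1-q^bT)$.

**Lemma 3.1.** *Let $\mathfrak o$ be a discrete valuation ring with residue field of order $q$. The series $Z_{\mathbf G}(T)=\zeta_{\mathbf G(\mathfrak o)}(s)$ satisfy*
$$Z_{F_m}(T)=Z_{F_{m-1}}(q^2T)P_{m-1}(T),\qquad Z_{G_{m,m'}}(T)=Z_{G_{m-1,m'}}(qT)P_{m'}(T),$$
$$Z_{H_m}(T)=Z_{H_{m-1}}(qT)P_{m-1}(q^2T^2)P_1(T),$$
*with initial value 1 for graphs without edges. Consequently $Z_{\mathbf G}$ is the Euler factor of $\Xi_{\mathbf G,R}$ at a maximal ideal of index $q$.*

*Proof.* Let $\pi$ be a uniformiser. Exactly $q^{bk}$ elements of $X(\mathfrak o^b)$ are killed by $\pi^k$. Hence $P_b(T)$ counts the $\mu\in X(\mathfrak o^b)$ by the length of $\mathfrak o\mu$.

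Write $V=A\oplus\mathfrak ov$, where $v$ is a basis vector (in $V^+$ in type $G$) and the other basis vectors span $A$. Fix the form on $A$, with radical $N$ of colength $\ell_0$. Next choose the new row $\mu=\psi(v\,\cdot)$, which is an arbitrary element of $X(A)$, or of $X(V^-)$ in type $G$. Restriction to $N$ (respectively $N^-$) is surjective, with fibres of size $q^{\ell_0}$ (respectively $q^{\ell_0/2}$).

Let $k$ be the length of $\mathfrak o\cdot\mu|_N$. The image of $V$ in $X(A)$ is $X(A/N)+\mathfrak o\mu$. Therefore $\ell(A,V)=\ell_0+k$, and $A^\perp=N\oplus\mathfrak of$ with $f\in\pi^kv+A$. The vector $f$ can be chosen from the data fixed so far. Lemma 2.2 gives
$$\ell(\psi)=\ell_0+2k+\ell',$$
where $\ell'$ is the length of the module generated by the character $c\mapsto\psi(cf^2)$ of $\mathfrak o$.

In types $F$ and $G$ we have $\ell'=0$. In type $H$ we must still choose $\psi$ on $\mathfrak ov^2$. As this choice varies, the character $c\mapsto\psi(cf^2)$ takes each value in $X(\mathfrak o)$ exactly $q^{2k}$ times. Summing gives the three recursions, and iterating them gives the products in the table. ∎

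**Proposition 3.2.** *Let $(R,\mathfrak m)$ be regular local of dimension 2 with residue field of order $q$, and let $x\in\mathfrak m\setminus\mathfrak m^2$. Then*
$$\zeta_{\mathbf G(R/x^kR)}(s)=\prod_{j=1}^kZ_{\mathbf G}\big(q^{(j-1)h}T^j\big).$$

*Proof.* Put $\mathfrak o=R/xR$ and $\bar V=V/xV$, and write $Z_{\mathbf G}=\sum_\delta z_\delta T^\delta$. For a module $M$, let $W(M)$ be $\bigwedge^2M$, $M^+\otimes M^-$ or $\operatorname{Sym}^2M$, according to the type. Thus $W=W(V)$.

Fix $\phi\in X(W)$. By exactness of $X$, the solutions of $x\psi=\phi$ form a coset of $X(W(\bar V))$. Let $N\subseteq V$ be the radical of $\phi$, and let $\bar N$ be its image in $\bar V$. Then $\bar N$ is free of full rank over $\mathfrak o$, and
$$|\bar V:\bar N|=\frac{|V/N|}{|x(V/N)|}=q^{\ell(\phi)-\ell(x\phi)}.$$
In type $G$, each of $\bar N^\pm$ accounts for half of this exponent.

For matrices $A,B$ of sizes $m,m'$ we have
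$$\det\textstyle\bigwedge^2A=(\det A)^{m-1},\quad\det(A\otimes B)=(\det A)^{m'}(\det B)^m,\quad\det\operatorname{Sym}^2A=(\det A)^{m+1}.$$
So in all three types $W(\bar N)$ embeds in $W(\bar V)$ with index $q^{h(d(\phi)-d(x\phi))}$.

For each solution $\psi$, we have $N=(xV)^\perp$ with respect to $\psi$. The form of $\psi$ on $N$ therefore descends to $\bar N$, and defines $\sigma(\psi)\in X(W(\bar N))$. Lemma 2.2 with $A=xV$ gives
$$d(\psi)-2d(x\psi)+d(x^2\psi)=d(\sigma(\psi)).$$
For $\xi\in X(W(\bar V))$ we have $\sigma(\psi+\xi)=\sigma(\psi)+\xi|_{W(\bar N)}$. Thus $\sigma$ is surjective, and its fibres have size $|W(\bar V):W(\bar N)|$. The number of solutions with $d(\sigma(\psi))=\delta$ is therefore
$$z_\delta\, q^{h(d(\phi)-d(x\phi))}.\tag{2}$$

Now suppose $x^k\psi=0$. Put $d_j=d(x^j\psi)$ and $\delta_j=d_{j-1}-2d_j+d_{j+1}$ for $1\le j\le k$. Then $d_0=\sum j\delta_j$ and $d_1=\sum(j-1)\delta_j$. Choose $x^{k-1}\psi,\dots,x\psi,\psi$ in turn. By (2), the number of $\psi$ with prescribed $(\delta_j)\in\mathbb N^k$ is $q^{hd_1}\prod_jz_{\delta_j}$. Multiplying by $T^{d_0}$ and summing gives the formula. ∎

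Theorem 1(a) follows from (1) and the proposition, applied to the rings $\mathcal O[x]_{(\mathfrak p,x)}$. For (b), every localisation at a maximal ideal is regular of dimension 2. Each $\psi$ over such a localisation is killed by a power of $x$, so we may let $k\to\infty$ coefficientwise. ∎

## 4. Staircases

Let $S$ be a regular local ring with residue field of order $q$ and regular parameters $y_1,\dots,y_r$, where $r\ge1$. Order $\mathbb N^r$ lexicographically. Let $S_{>b}$ and $S_{\ge b}$ be the ideals generated by the monomials $y^{b'}$ with $b'>b$ and $b'\ge b$ respectively. Then $|S_{\ge b}/S_{>b}|\le q$.

The *staircase* of an ideal $I$ of finite colength is
$$\Delta(I)=\{b:y^b\notin I+S_{>b}\}.$$
It is a down-set for the componentwise order. Filtering $S/I$ by the images of the ideals $S_{\ge b}$ shows that $|\Delta(I)|$ is the colength of $I$.

**Lemma 4.1.** *For fixed $r$, the number of down-sets of size $g$ in $\mathbb N^r$ is $\exp(o(g))$.*

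*Proof.* This is clear for $r=1$. Let $r\ge2$. Every point $b$ of such a down-set has $\prod(b_i+1)\le g$. So the down-set is a union of at most $rg^{1/r}$ coordinate slices. These are down-sets in $\mathbb N^{r-1}$ of total size at most $rg$. A bound $C\exp(\varepsilon g)$ in dimension $r-1$ thus gives the bound $((g+1)C)^{rg^{1/r}}\exp(\varepsilon rg)$ in dimension $r$. ∎

The next lemma combines two known ideas: the leading-term argument behind the Berlekamp–Massey–Sakata algorithm [Sa], and a form of the complemented Brunn–Minkowski inequality (cf. [MR]).

**Lemma 4.2.** *Let $\Delta,\Delta'$ be finite down-sets and let $Y\subseteq X(S)$ be nonempty. Suppose that each difference of two elements of $Y$ kills a product $IJ$ of ideals with $\Delta(I)=\Delta$ and $\Delta(J)=\Delta'$. The ideals may depend on the pair. Then, for $0<\theta<1$,*
$$\log_q|Y|\le\theta^{1-r}|\Delta|+(1-\theta)^{1-r}|\Delta'|.$$

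*Proof.* Let $U,U'$ be the complements of $\Delta,\Delta'$, and put $Q=\mathbb N^r\setminus(U+U')$. For $z\in\mathbb R_{\ge0}^{r-1}$ put $k_U(z)=\min\{k:(\lfloor z\rfloor,k)\in U\}$. Then $\int k_U=|\Delta|$. Since $\lfloor\theta z\rfloor+\lfloor(1-\theta)z\rfloor\le\lfloor z\rfloor$ componentwise,
$$k_{U+U'}(z)\le k_U(\theta z)+k_{U'}((1-\theta)z).$$
Integration gives $|Q|\le\theta^{1-r}|\Delta|+(1-\theta)^{1-r}|\Delta'|$.

For $0\ne\xi\in X(S)$, call the largest $b$ with $\xi(Sy^b)\ne0$ its leading exponent. Then $\xi$ kills $S_{>b}$. If $b\in U+U'$, then $y^b\in IJ+S_{>b}$ for all $I,J$ as in the statement. So every nonzero difference of elements of $Y$ has its leading exponent in $Q$.

This property implies $|Y|\le q^{|Q|}$, by induction on $|Q|$. The case $Q=\varnothing$ is clear. Otherwise let $b=\max Q$. All elements of $Y$ agree on $S_{>b}$, so restriction to $S_{\ge b}$ divides $Y$ into at most $q$ classes. Within each class, nonzero differences have leading exponent in $Q\setminus\{b\}$. ∎

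## 5. The main estimate

**Proposition 5.1.** *Fix $\Gamma$, $n\ge2$ and $\varepsilon>0$, and put $\lambda=\lambda_n(\Gamma)$. There is a constant $C=C(\Gamma,n,\varepsilon)$ with the following property. For every regular local ring $R$ of dimension $n$ with residue field of order $q$, and every $\ell\ge1$,*
$$\#\{\psi\in X(W):\ell(\psi)=\ell\}\le C\,q^{(\lambda/2+\varepsilon)\ell-(2^{n-1}-1)}.$$
*This holds in both the alternating and the symmetric case.*

We shall divide the characters into $\exp(o(\ell))$ types. We then bound the size of each type by revealing $\psi$ along a weighted filtration of $W$.

*Proof.* Assume $\varepsilon<1$. Choose a regular parameter $x$, and put $S=R/xR$ and $r=n-1$. All implied constants are independent of $R$ and $\ell$.

We use induction on $n$, through the following bound for $g\ge1$:
$$\#\{0\ne\chi\in X(S):|S:\operatorname{Ann}\chi|\le q^g\}\le C_0q^{(2^{r-1}+\varepsilon)g-(2^{r-1}-1)}\le C_0q^{2^rg-(2^r-1)+\varepsilon}.\tag{3}$$
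For $r=1$ the first inequality holds because the count is $q^g-1$. For $r\ge2$ it follows by summing the proposition in dimension $r$ for a single loop, for which $\lambda_r=2^r$. The second inequality holds because $(2^{r-1}-\varepsilon)(g-1)\ge0$.

**Step 1: weights.** In sums over $j\sim i$, a loop is counted twice. We claim that there are positive reals $a_i$, linearly independent over $\mathbb Q$, with
$$\sum_{j\sim i}(1+a_j/a_i)^r\le\lambda+\varepsilon\quad\text{for all }i.\tag{4}$$

On each connected component with an edge, take a maximiser of the quotient defining $\lambda_n$. It is positive: if $a_i=0$ and a neighbour has positive weight, then raising $a_i$ increases the numerator to first order and the denominator only to order $n$. By Lagrange multipliers, the left side of (4) equals $\lambda_n$ of the component, which is at most $\lambda$. Give isolated vertices any positive weight, and perturb slightly. This proves the claim.

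For an edge $e=ij$ put $a_e=a_i+a_j$. Call $t>0$ *critical* if one of the numbers $t(a_i+a_j)$ with $i\le j$, or $t(a_i-a_j)$ with $i<j$, is an integer. Here $i,j$ range over all vertices. By linear independence, exactly one of these numbers is an integer at a critical time. Each unit interval contains $O(1)$ critical times.

**Step 2: a formula for $\ell(\psi)$.** Inside $V[1/x]$ define
$$A_i(t)=\bigoplus_jx^{\lceil t(a_j-a_i)\rceil}Rv_j,\qquad B_i(t)=\bigoplus_jx^{\lfloor t(a_j+a_i)\rfloor}Rv_j.$$
We repeatedly use the inequality
$$\lceil z\rceil+\lfloor z'\rfloor\ge\lfloor z+z'\rfloor.\tag{5}$$
It shows that $A_i(t)B_i(t)\subseteq W$. Put
$$N_i(t)=\{f\in A_i(t):\psi(fB_i(t))=0\}.$$
Let $I_i(t)\subseteq S$ be the ideal of $v_i$-coordinates, modulo $x$, of elements of $N_i(t)$. Its colength $g_i(t)$ is finite. Put $\Phi(t)=\sum_ia_ig_i(t)$. We claim that
$$\int_0^\infty\Phi(t)\,dt=\ell(\psi)/2.\tag{6}$$

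To prove this we average over roundings, as in the Lovász extension [L]. For $0<u<1$ let $V_u(t)=\bigoplus_jx^{\lfloor ta_j+u\rfloor}Rv_j$. The step function $\ell(V_u(t),V_{1-u}(t))$ equals $\ell(\psi)$ at $t=0$ and vanishes for large $t$. For all but countably many $u$, no two of the exponents in $V_u$ and $V_{1-u}$ jump at the same time.

Consider a jump with $ta_i+u=p+1$, where $p\in\mathbb N$. Just before it, $V_u$ equals $x^pA_i(t)$. At the jump it is replaced by $x^p$ times the kernel of the coordinate map $A_i(t)\to S$. Meanwhile $V_{1-u}(t)=x^{-p}B_i(t)$. So the step function drops by the colength of the image of $N_i(t)$ in $S$, which is $g_i(t)$.

The jumps of $V_{1-u}$ are symmetric. Hence
$$\ell(\psi)=\sum_i\sum_{p\ge0}\Big(g_i\big(\tfrac{p+1-u}{a_i}\big)+g_i\big(\tfrac{p+u}{a_i}\big)\Big).$$
Integration over $u$ gives (6).

**Step 3: monotonicity.** The ideals $I_i(t)$ are constant between critical times. Let $c_0>0$ be the least of the numbers $a_i$ and $|a_i-a_j|$ for $i\ne j$. We claim that on crossing a critical time $t_0$, either no ideal changes or $\Phi$ drops by at least $c_0$.

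If $t_0(a_i+a_j)$ is an integer, then only $B_i$ and $B_j$ change, and they shrink. So the ideals can only grow, and the claim holds.

Suppose instead that $t_0(a_i-a_j)=p$ is a positive integer. Only $A_i$ and $A_j$ change, and
$$A_j(t_0)=x^pA_i(t_0),\qquad B_j(t_0)=x^{-p}B_i(t_0).$$
Let $N\subseteq S^2$ be the image of $N_i(t_0)$ under the coefficients of $v_i$ and $x^{-p}v_j$. The definitions give
$$\begin{array}{lll}\text{just before }t_0:& I_i=\{b:(b,0)\in N\},& I_j=\operatorname{pr}_2N;\\ \text{just after }t_0:& I_i=\operatorname{pr}_1N,& I_j=\{b:(0,b)\in N\}.\end{array}$$
Thus $I_i$ grows and $I_j$ shrinks, while $g_i+g_j$ remains equal to the colength of $N$. Since $a_i>a_j$, the claim follows.

**Step 4: there are few types.** From now on $t$ is noncritical and $\ell(\psi)=\ell$. For $e\in E$ let $k_e\le\ell$ be the least $k\in\mathbb N$ with $\psi(x^kRw_e)=0$. The *type* of $\psi$ consists of the integers $k_e$ and the functions $t\mapsto\Delta(I_i(t))$.

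By (6) and Step 3, $\Phi(t)\le\ell/(2t)$. This has three consequences.

* All staircases are empty after the first $O(\ell)$ critical times.
* The staircases change only $O(\sqrt\ell)$ times. There are $O(\sqrt\ell)$ critical times up to $\sqrt\ell$. After that $\Phi\le\sqrt\ell/2$, and each change lowers $\Phi$ by at least $c_0$.
* The sum of the sizes of the staircases, over all intervals between critical times, is $O(\Phi(0+)+\int\Phi)=O(\ell)$.

The integers $k_e$, the times of change and the sizes of the staircases can therefore be chosen in $\exp(O(\sqrt\ell\log(\ell+1)))$ ways. By Lemma 4.1, $O(\sqrt\ell)$ staircases of total size $O(\ell)$ can be chosen in $\exp(o(\ell))$ ways. So the number of types is at most
$$C_12^{\varepsilon\ell}\le C_1q^{\varepsilon\ell}.\tag{7}$$

**Step 5: entropy.** Let $\Psi$ be the set of characters with $\ell(\psi)=\ell$ and one given type, and assume it is nonempty. It is finite, because its elements kill $\mathfrak m^\ell W$. Choose $\psi\in\Psi$ uniformly at random. For a submodule $M\subseteq W$, let $\operatorname{Ent}(M)$ be the Shannon entropy, to base $q$, of $\psi|_M$.

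For $e\in E$ put $p=\lfloor ta_e\rfloor$ and
$$M_e(t)=x^p\bigoplus_{e'\in E}x^{\lceil t(a_{e'}-a_e)\rceil}Rw_{e'}.$$
This lies in $W$ by (5). Let $M_e'(t)$ be the kernel of the map $M_e(t)\to S$ that takes the coefficient of $x^pw_e$. Put
$$\eta_e(t)=\operatorname{Ent}(M_e(t))-\operatorname{Ent}(M_e'(t)).$$
This is a conditional entropy. So it is at most $\log_q$ of the largest number of restrictions $\psi|_{M_e(t)}$ that share one restriction to $M_e'(t)$.

As in Step 2, consider the entropy of the module $\bigoplus_ex^{\lfloor ta_e+u\rfloor}Rw_e$. It falls from $\log_q|\Psi|$ to $0$ as $t$ increases. The $a_e$ are distinct, so for almost every $u$ the exponents jump at distinct times. At a jump with $ta_e+u\in\mathbb Z$, the module changes from $M_e(t)$ to $M_e'(t)$. Summing the drops and integrating over $u$ gives
$$\log_q|\Psi|=\int_0^\infty\sum_ea_e\eta_e(t)\,dt.\tag{8}$$

**Step 6: a pointwise bound.** For $e=ij$ we claim that
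$$\eta_e(t)\le\beta_e(t):=(a_e/a_i)^{r-1}g_i(t)+(a_e/a_j)^{r-1}g_j(t).\tag{9}$$

Fix $t$ and omit it from the notation. By (5), $x^pA_j\subseteq B_i$ and $x^pA_i\subseteq B_j$. Let $f=\sum f_kv_k\in A_i$ and $f'=\sum f_k'v_k\in A_j$. Subadditivity of the ceiling function gives $x^pff'\in M_e$.

The image of $x^pff'$ in $M_e/M'_e=S$ is $\pm f_if_j'$ modulo $x$. Indeed, if $i\neq j$, the other contribution $f_jf_i'$ lies in $xR$, because $\lceil z\rceil+\lceil-z\rceil=1$ for $z=t(a_i-a_j)\notin\mathbb Z$.

Suppose $\psi,\psi'\in\Psi$ agree on $M_e'$. Take $f\in N_i$ for $\psi$, and $f'\in N_j$ for $\psi'$. Then $\psi(x^pff')=0$ because $x^pf'\in B_i$. Likewise $\psi'(x^pff')=0$ because $x^pf\in B_j$.

Hence $\psi-\psi'$, viewed as a character of $S$, kills the product of the ideal $I_i$ of $\psi$ and the ideal $I_j$ of $\psi'$. The staircases of these ideals are fixed by the type. Lemma 4.2 with $\theta=a_i/a_e$ gives (9).

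By (4) and (6),
$$\int_0^\infty\sum_ea_e\beta_e\,dt=\int_0^\infty\sum_ia_ig_i\sum_{j\sim i}(1+a_j/a_i)^r\,dt\le(\lambda+\varepsilon)\ell/2.\tag{10}$$

**Step 7: saving $2^r-1$.** Put $\omega(t)=\max_e(k_e-ta_e)$. This function is continuous, piecewise linear and strictly decreasing to $-\infty$. Also $\omega(0)\ge1$, since $\psi\ne0$.

Let $\mathcal J=\{t:0<\omega(t)<1\}$. For almost every $t\in\mathcal J$ the maximum is attained at a unique edge $e(t)$, and
$$\int_{\mathcal J}a_{e(t)}\,dt=-\int_{\mathcal J}\omega'(t)\,dt=1.\tag{11}$$

Fix such a $t$, and let $e=e(t)=ij$. Then $p=\lfloor ta_e\rfloor=k_e-1$. For $e'\ne e$ we have $p+t(a_{e'}-a_e)>k_{e'}-1$. So every $\psi\in\Psi$ kills $M_e'(t)$ and induces a nonzero character $\chi$ of $S$.

Taking $f'=v_j$ in Step 6 shows that $\chi$ kills $I_i(t)$. Similarly it kills $I_j(t)$. Thus $\operatorname{Ann}\chi$ has colength at most $g=\min(g_i(t),g_j(t))$, and $g\ge1$.

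The arithmetic–geometric mean inequality gives $\beta_e(t)\ge2^rg$. By (3),
$$\eta_e(t)\le\beta_e(t)-(2^r-1)+\varepsilon+\log_qC_0.\tag{12}$$

In (8), use (12) for the edge $e(t)$ on $\mathcal J$, and use (9) everywhere else. With (10) and (11) this gives
$$|\Psi|\le C_0\,q^{(\lambda+\varepsilon)\ell/2-(2^r-1)+\varepsilon}.$$
Multiplying by (7) proves the proposition with $3\varepsilon$ in place of $\varepsilon$. ∎

## 6. Proofs of Theorem 2 and the Corollary

**Upper bound.** Let $s>\kappa$. By Proposition 5.1 there are $\varepsilon,C'>0$ such that
$$\zeta_{\mathbf G(R)}(s)\le1+C'q^{-(2^{n-1}-1)-\varepsilon}$$
for every regular local ring $R$ of dimension $n$ with residue field of order $q$. This settles case 1. In the other cases, by (1), it suffices to show that
$$\sum_{\mathfrak m}|R/\mathfrak m|^{-(2^{n-1}-1)-\varepsilon}<\infty.$$

In case 2 the maximal ideals correspond to the primes of $\mathcal O$, and $2^{n-1}-1\ge1$.

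In case 3 every maximal ideal has finite index and height $n$. The series $\sum_{\mathfrak m}|R/\mathfrak m|^{-\sigma}$ converges for $\sigma>n$ [Se], and $2^{n-1}-1\ge n$ for $n\ge3$.

**Lower bound.** By (1) it suffices to treat a regular local ring. We use a weighted version of the dimension count for Iarrobino's compressed algebras [I].

Let $a$ attain $\lambda_n(\Gamma)$, and put $b_i=\lfloor Na_i\rfloor$ for large $N$. Define
$$\mathcal D=\sum_{ij\in E}\binom{b_i+b_j+n-1}{n},\qquad\mathcal L=\sum_i\binom{b_i+n-1}{n}.$$
Exactly $q^{\mathcal D}$ characters of $W$ kill $\bigoplus\mathfrak m^{b_i+b_j}w_{ij}$. For each of them, the submodule $A=\bigoplus\mathfrak m^{b_i}v_i$ is isotropic and has colength $\mathcal L$. Under the map $V\to X(V)$ given by the form, $A$ lands in $X(V/A)$. Hence $\ell(\psi)\le2\mathcal L$.

So there are at least $q^{\mathcal D}$ twist classes of dimension at most $q^{\mathcal L}$ for $\mathbf F_\Gamma$, or at most $q^{2\mathcal L}$ for $\mathbf H_\Gamma$. As $N\to\infty$ we have $\mathcal D/\mathcal L\to\lambda_n(\Gamma)$. Thus $\alpha(\mathbf G(R))\ge\kappa$.

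**Truncations.** By Lemma 2.1, the abscissae of the truncations are nondecreasing in $k$. They are bounded by the abscissa in case 2. Now fix $N$ and take $k\ge2\max b_i$. At every prime of $\mathcal O$, the characters just constructed factor through the $k$-th truncation. Letting $q\to\infty$ shows that its abscissa is at least $\mathcal D/\mathcal L$, respectively $\mathcal D/(2\mathcal L)$. So the abscissae tend to $\kappa$. This proves Theorem 2. ∎

*Proof of the Corollary.* Suppose that $a$ is positive and $\sum_{j\sim i}(1+a_j/a_i)^{n-1}=\mu$ for every $i$. Convexity gives, for $z\ge0$,
$$(z_i+z_j)^n\le(1+a_j/a_i)^{n-1}z_i^n+(1+a_i/a_j)^{n-1}z_j^n,$$
with equality at $z=a$. Summing over the edges gives $\lambda_n=\mu$. We apply this with the following weights:

* for complete graphs, with or without loops, constant $a$;
* for $K_{m,m'}$, weights $m^{-1/(n-1)}$ and $m'^{-1/(n-1)}$ on the parts of sizes $m$ and $m'$;
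* for $P_4$ and $n=2$, $a=(1,1+\sqrt2,1+\sqrt2,1)$.

This proves (a) and (b). The numbers in (c) are rational by [DV] and tend to $2+\sqrt2$, so they take infinitely many values. The inequality in (d) is the case $n=2$, $k=1$ of the last assertion of Theorem 2. Equality holds for $F_m$ and $G_{m,m'}$ because $\lambda_2=h$ there. ∎

## 7. Proof of Theorem 3

We may assume $n\ge3$. In this section characters are written multiplicatively. Let $\mathcal N(B)$ be the number of $\chi\in X(R)$ with $|R:\operatorname{Ann}\chi|\le B$. This is the counting function of the twist classes of $H_1(R)$, and it does not increase on passing to a quotient ring. By Theorem 2,
$$\mathcal N(B)=O(B^{2^n}).\tag{13}$$
Put $L=\Lambda\otimes R$ and $G=\mathbf G_\Lambda(R)$.

**Class 2.** Choose $\nu$ brackets $[u,w]$ that generate $[\Lambda,\Lambda]$. A character $\psi$ of $[L,L]$ is determined by the $\nu$ characters $\chi(a)=\psi(a[u,w])$ of $R$. If $\psi$ has dimension at most $D$, then each $\operatorname{Ann}\chi$ contains $\{a:au\in\operatorname{Rad}\psi\}$, and so has index at most $D^2$. There are thus at most $\mathcal N(D^2)^\nu$ such twist classes. The last assertion of the theorem was shown in the proof of Lemma 2.1.

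**General class.** Now suppose $[\Lambda,\Lambda]\subseteq c!\Lambda$. Then $\{u,w\}=[u,w]/c!$ is a Lie bracket on $\Lambda$, and hence on $L$.

The degree-$k$ part of the Hausdorff series has coefficients of $p$-adic valuation at least $-(k-1)/(p-1)$ [B, Ch. II, §8]. So the group law $*$ is an integral Lie polynomial in $\{\,,\}$. Every ideal for this bracket therefore defines a quotient group of $G$. Conjugation is given by
$$u*w*u^{-1}=w+\sum_{k=1}^{c-1}\frac{(c!)^k}{k!}\{u,\cdot\}^k(w),\tag{14}$$
and every coefficient in the sum is divisible by $c!$.

Let $L=L_1\supseteq L_2\supseteq\cdots$ be the lower central series for $\{\,,\}$. For $2\le j\le c$, the module $L_j$ is generated by $\nu_j$ brackets $\{u,w\}$ with $w\in L_{j-1}$, where $\nu_j$ depends only on $\Lambda$. Put $\nu=\sum_j\nu_j$.

Let $\rho$ be irreducible of dimension at most $D$. We prove the following by descending induction on $j=c+1,\dots,2$:

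> $\rho$ is trivial on $c!\,IL_j$ for some ideal $I$ which is an intersection of $\nu_j+\dots+\nu_c$ ideals $\operatorname{Ann}\chi$ and has index at most $D^{2(\nu_j+\dots+\nu_c)}$.

For $j=c+1$ take $I=R$. Suppose $I$ works for $j+1$, and compute modulo $c!\,IL_{j+1}$. Then $Z=c!\,IL_j$ is central for $\{\,,\}$. So $v*z=z*v=v+z$ for $v\in L$ and $z\in Z$, and $\rho$ acts on $Z$ by an additive character $\tau$.

For each chosen generator $\{u,w\}$ of $L_j$, extend the character $b\mapsto\tau(c!\,b\{u,w\})$ of $I$ to an additive character $\chi$ of $R$. By (14),
$$\rho(au)\rho(bw)\rho(au)^{-1}=\chi(ab)\rho(bw)\qquad(a\in R,\ b\in I).$$
Common eigenvectors with distinct eigenvalue functions are linearly independent. So at most $D^2$ functions $a\mapsto\chi(ab)$ occur as $b$ runs over $I$. This means that $|I:I\cap\operatorname{Ann}\chi|\le D^2$, and in particular $\chi\in X(R)$.

Let $I'$ be the intersection of $I$ with these $\nu_j$ annihilators. Then $\tau$ is trivial on $c!\,I'L_j$, which completes the induction.

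For $j=2$ there are at most $\mathcal N(D^{2\nu})^\nu$ possible ideals $I$. Fix one, and put $A=c!\,IL_2$. By (14), the derived group of $G/A$ lies in $c!L_2/A$, which has order at most $D^{2\nu^2}$. By (T), the number of twist classes of $G/A$ is at most the number of irreducible representations of its derived group. Therefore
$$\sum_{D'\le D}\tilde r_{D'}(G)\le\mathcal N(D^{2\nu})^\nu D^{2\nu^2}.$$
With (13), this gives $\alpha(G)\le2\nu^2(2^n+1)$.

Finally, Artin–Rees provides a power $J$ of $I$ with $JL\cap c!L_2\subseteq A$. Then $(G/A)'$ embeds in the finite group $L/(JL+A)$, which is a quotient of $\mathbf G_\Lambda(R/J)$. Any constituent of $\rho|_{(G/A)'}$ occurs in an irreducible representation of this finite group. By (T), that representation is twist-equivalent to $\rho$. ∎
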